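# Keeping Lists in Order: Deciding Flow Invariants of Overlaid Data Structures with Ordered Keys

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flows describe a linked data structure by a condition on each node that refers to a fixpoint over the heap graph. They were designed for structures that overlay several lists or trees on the same nodes and also constrain the keys stored there. However, it has not been known whether entailment between such invariants is decidable. We show that it is, for any number of lists that may share edges, any number of forests on edges of their own, and one linearly ordered key per node. Our main technical result is that finite satisfiability of two-variable logic with counting over these structures is Ackermann-complete. It follows that this logic, extended with linear orders and successor relations, is decidable over finite structures exactly when there is at most one order. The proof combines the decomposition method for Petri net reachability with an absorption argument that repairs one list without breaking the others or violating the order.

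## 1 Introduction

The flow framework of Krishna, Shasha, and Wies [14] specifies data structures that are awkward to describe with inductive predicates. A flow assigns each node a quantity, such as the number of paths that reach it from a root. An invariant is a condition on these quantities at every node. Overlays are described by using several flows at once, and constraints on keys are added independently of the shape.

One aim of this design was automation. Existing algorithms for flows check updates of bounded regions [21]. A more basic problem is to decide whether one invariant entails another on *all* heaps. Decision procedures based on bounded treewidth do not apply, because two lists through the same nodes already form graphs of unbounded treewidth.

Two-variable logic with counting, $\mathrm{C}^2$, is a natural language for node conditions on such graphs. Its finite satisfiability problem remains decidable with two forests [3], and separately with one linear order, where it is equivalent to Petri net reachability [4]. Without counting, it is decidable with any number of successor relations but no order [11], and with one order, its successor, and one further successor [28]. None of these results combines ordered keys with arbitrarily many overlays.

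We prove that the combination is decidable. Our theorem allows one linear order, any number of lists, and any number of bounded-degree forests, together with arbitrary further unary and binary relations. The lists may share edges in any pattern, and keys may be compared along every edge. The forests may share nodes with everything else, but not edges. The problem is Ackermann-complete, so the overlays do not raise the complexity class of the order alone. A second order makes it undecidable [4].

Our key technical contribution is a way to rebuild a large heap as a small one while keeping all its lists connected. We read the heap in key order as a run of a Petri net whose tokens are the edges. Where many tokens are available, we connect them greedily and postpone all conflicts to a bounded set of edges. We then resolve the conflicts with *switches*. A switch is a small piece of heap that reroutes one list, together with any lists inseparable from it, and leaves the others unchanged.

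We apply the theorem to entailments and verification conditions over path-counting flows, and to the classification of two-variable logics with orders and successors.

## 2 Motivating Example

Consider the Harris list [8] with the memory management scheme discussed in [14]. It has a main list along `next` and a free list along `fnext`, and a node can be on both. Let $m(x)$ and $f(x)$ count the paths to $x$ from the two heads. Part of the invariant says that every allocated node $x$ satisfies

$$(m(x),f(x))\in\{(1,0),(0,1),(1,1)\},\qquad f(x)=1\rightarrow \mathit{marked}(x),$$

$$m(x)=1\rightarrow\forall y\,(\mathit{next}(x,y)\rightarrow x<y).$$

Here $<$ orders nodes by key, with ties broken in a fixed way. A verification condition mentions both flows before and after an update, and it may also mention the search paths of several keys. Thus even a small example produces many lists that agree on many of their edges.

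Two obstacles stand in the way of deciding such conditions. The first is sharing. A list that has split into a path and a cycle can be repaired by exchanging the targets of two similar edges. If those edges also belong to another list, the exchange may break that list. Sometimes no repair exists. Let $a,b,c$ be bijections from $n$ red nodes to $n$ blue nodes, any two of which form a single cycle. Then $b^{-1}a$, $a^{-1}c$ and $c^{-1}b$ are $n$-cycles whose product is the identity, so $n$ is odd. This observation goes back to Kotzig.

The second obstacle is the order. Requiring a bijection to increase keys says that no initial segment has more blue than red nodes, which simulates a counter. It also restricts repairs, since two increasing edges can exchange targets only if their key ranges overlap. A cycle among the smallest keys may therefore be impossible to repair.

After fixing notation in §3, we state the theorem and translate heaps into wirings in §4. We decompose a wiring in §5 and rebuild it in §6. The applications are in §7 and §8.

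## 3 Preliminaries

**Notation.** All structures are finite, with relations of arity at most two. $\mathrm{C}^2$ is first-order logic with two variables, equality, and the quantifiers $\exists^{\ge n}$. A *1-type* or *2-type* lists the atomic facts about one element or two distinct elements. A function is *Ackermannian* if it is bounded by the Ackermann function of a primitive recursive function. Completeness is under primitive recursive reductions [27].

**Standard facts.** The upper bound uses four published results.

- **(F1)** [24] From a $\mathrm{C}^2$ sentence $\varphi$ one can compute a sentence
$$\psi=\forall x\forall y\,(x=y\vee\alpha)\wedge\bigwedge_t\forall x\,\exists^{=n_t}y\,(x\ne y\wedge f_t(x,y)),$$
with $\alpha$ quantifier-free and $n_t\ge1$. It entails $\varphi$, and every model of $\varphi$ with more than $\max_t n_t$ elements expands to a model of $\psi$.
- **(F2)** [23] Every solution in $\mathbb N$ of an integer system $Ax=b$ is the sum of a small solution and of small solutions of $Ax=0$. Here *small* means exponential in the size of the system. Hence $Ax=0$ has a small solution of maximal support, and variables outside that support are small in every solution of $Ax=b$. Also, every solution is congruent modulo 2 to a small one.
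- **(F3)** [2] A property of words definable in monadic second-order logic (MSO) is recognized by a finite automaton of primitive recursive size.
- **(F4)** [7, 27] Fix a primitive recursive function $g$. A lexicographically decreasing sequence in $\mathbb N^e$ whose $i$-th vector has entries at most $g^i(n)$ has length Ackermannian in $e+n$.

## 4 Overlays as Wirings

### 4.1 Ordered Overlays

**Definition 4.1 (Ordered Overlay).** Fix binary symbols $<,L_1,\dots,L_k,T_1,\dots,T_r$ and a number $b$. A structure is an *ordered overlay* if:

1. $<$ is a linear order;
2. each *list* $L_i$ is the edge set of one simple directed path, possibly empty;
3. each $T_j$ is the child-to-parent relation of a forest with at most $b$ children per node;
4. two elements joined by $T_j$ are not joined, in either direction, by a list or by another of the forests.

All other symbols are interpreted freely.

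**Theorem 4.2.** *Given $k,r,b$ and a $\mathrm{C}^2$ sentence $\varphi$, deciding whether $\varphi$ holds in some ordered overlay is Ackermann-complete. If it does, it holds in one of Ackermannian size.*

The lower bound holds already for $k=r=0$, by [4] and the Ackermann-hardness of Petri net reachability [5, 18]. The upper bound follows from the size bound, which we prove in §§4–6.

### 4.2 Wirings

A *colour* has a finite set of *lanes*. Each lane belongs to one of the lists and is directed left or right. A *token colour* has at most one lane per list.

A *tile* has coloured left ports and coloured right ports. A right-directed lane enters the tile at a left port and leaves it at a right port, and a left-directed lane does the opposite. The tile pairs its entering lanes bijectively with leaving lanes of the same list. A *U-turn* is a pair of lanes at the same port.

A *wiring* consists of *nodes*, which are copies of tiles, and *edges*. An edge joins a right port to a left port of the same colour, and each port is used at most once. Unused ports are *open*, and a wiring without open ports is *closed*. The lanes concatenate into directed paths and cycles, called *strands*.

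A wiring whose nodes stand in a row is *forward* if every edge has its right port on an earlier node than its left port. A *gap* is the space between two consecutive positions.

### 4.3 From Sentences to Wirings

Fix an ordered overlay satisfying $\varphi$. We may assume that it is large enough for (F1), so that it satisfies $\psi$. We give no lanes to lists that are empty in it.

**Lemma 4.3.** *There are tiles without U-turns, using only token colours, and a finite automaton over these tiles, all of size primitive recursive in the input, with the following property. Call a wiring* good *if it is closed and forward, the automaton accepts its row of tiles, and the lanes of each nonempty list form one cycle. Then a good wiring exists, and every good wiring yields an ordered overlay on its nodes that satisfies $\varphi$.*

*Proof.* **Bounding the degree.** Say that $x$ *sends* to $y\ne x$ if some $f_t(x,y)$ holds, or if a list or forest joins them in either direction. Each element sends to at most $M=\sum_t n_t+2k+r(b+1)$ others. A pair is *silent* if neither element sends to the other.

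Put $Z=2M+1$. *Name* the first $Z$ and last $Z$ elements of each 1-type, and the ends of each list. An element is *active* if it is named or a named element sends to it. A nonsilent pair is *kept* if both elements send to each other, or if its sender is active. The graph of kept pairs has degree bounded in terms of the input.

Suppose $x$ sends to an unnamed $y$ and the pair is not kept. There are $Z$ named elements of the 1-type of $y$ on the same side of $x$ as $y$. None of them sends to $x$, so one of them, $y'$, forms a silent pair with $x$. Exchange the 2-types of $(x,y)$ and $(x,y')$. This preserves $\psi$, the order, the lists and the forests. After these exchanges, every nonsilent pair that is not kept has a named recipient.

**Tiles.** Give the elements boundedly many tags so that elements at distance at most two in the kept graph have different tags. The *label* of $x$ consists of its tag, its 1-type, its name if it has one, and its 2-types with the named elements.

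A kept pair $x<y$ becomes an edge whose colour records the two labels and the 2-type. It has a lane for each list that uses the pair. Close each list into a cycle with one extra edge of a fresh colour between its ends. The tile of $x$ records its label and its ports.

The automaton checks that each named tile occurs once, and that every tile lies on the recorded side of each named tile. The given structure is then a good wiring.

**Reading back a structure.** Take any good wiring, order its nodes by position, and ignore the extra edges. The ports of a tile lead to distinct labels, so no two nodes are joined twice. Read the 1-types from the labels. Give joined pairs the 2-type in their colour, and give pairs with a named node the 2-type in the labels. These prescriptions agree where both apply. If a label says that a named element sends to its bearer, then the bearer's tile has a port to that element, so the pair is joined.

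It remains to treat unjoined, unnamed nodes $x<y$. The first $Z$ elements of the 1-type of $x$ precede $x$, and the last $Z$ of the 1-type of $y$ follow $y$. These named elements are ordered in the same way in the original structure. At most $2ZM<Z^2$ of the pairs between the two groups are nonsilent, so we can copy a silent 2-type.

Every node now sends exactly as an original element with its tile did. Hence $\psi$ holds, and so does Definition 4.1, except that the $T_j$ may have cycles.

**Forests.** A colour used by $T_j$ has no lanes and is used by no other forest. We can therefore rematch its ports freely, provided the edges stay forward. We strengthen the automaton so that some rematching is acyclic.

In the given wiring, whenever an edge of a forest colour $c$ passes over a node, subdivide one such edge there using two auxiliary ports. Call that node *$c$-marked*. For any row of tiles, draw an *arc* $x\to y$ if, for some colour $c$ of $T_j$:

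- the port from $x$ to its parent has colour $c$ and points towards $y$;
- $y$ has a port of colour $c$ for a child; and
- all nodes strictly between them are $c$-marked.

The automaton also checks that, for each $j$, every node reaches a root of $T_j$ along arcs. This is an MSO property, and the given wiring has it.

In a good wiring, undo the subdivisions. Every $c$-marked node is now passed over by a $c$-edge. This remains true under forward rematching, because the number of such edges depends only on the row. Call a forward rematching *optimal* if it gives $T_j$ the fewest cycles, and suppose that this number is positive.

In an optimal rematching, let an edge $e$ on a cycle and an edge $e'$ of the same colour cross a common gap. Exchanging their parent ends keeps both forward. If $e'$ lay in another component of $T_j$, the exchange would remove a cycle. So either $e'$ is on the cycle already, or the exchange preserves optimality and puts the parent end of $e'$ on a cycle.

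Choose $x$ on a cycle of an optimal rematching, as close to a root along arcs as possible. Take an arc $x\to y$ to a closer node, say with $x<y$, and let $c$ be its colour. Start with the edge from $x$ to its parent. While the current cycle edge ends at a node $z<y$, apply the previous paragraph to a $c$-edge passing over $z$. This gives a cycle edge that starts before $z$ and ends after it. Eventually the cycle edge crosses the gap just before $y$. One more application puts $y$ on a cycle, contradicting the choice of $x$. ∎

## 5 Decomposing a Wiring

We now cut a good wiring into parts that can be pumped. When few edges of some colour are pending in a part, we move them into the automaton. Its states must then carry lanes as well.

### 5.1 Schemes

**Definition 5.1 (Scheme).** A *scheme* is a sequence $J_0,P_1,J_1,\dots,P_m,J_m$ of *joints* and *phases*.

- A phase is a strongly connected directed multigraph, possibly a single state without transitions. It has a first state, a last state, and a set of token colours. Its states are *control colours*, each with linearly ordered lanes.
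- A transition $q\to q'$ is a tile without U-turns. It has one left control port of colour $q$, one right control port of colour $q'$, and ports with token colours of its phase. Control lanes that pass straight through it keep their relative order.
- The joint $J_j$ is a tile. On its left it has one port for the last state of $P_j$ and some token ports of $P_j$. On its right it has one port for the first state of $P_{j+1}$ and some token ports of $P_{j+1}$. The outer sides of $J_0$ and $J_m$ have no ports. Every list with lanes passes through at least two joints.
- Some token colours common to $P_j$ and $P_{j+1}$ are *relayed* at $J_j$. A *relay* is a tile with two ports of such a colour that passes all lanes straight through.

Each phase has its own copies of its colours, and a relay connects two copies. Transitions and relays are the *free tiles*.

A *solution* is a closed forward wiring in which each list with lanes forms one cycle. Its row contains each joint once and, for each phase, a path from the first to the last state, with consecutive control ports joined. It may contain any number of relays, placed at the position of their joint.

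The numbers of free tiles in a solution satisfy the *balance equations*: each colour has as many left ports as right ports. The *homogeneous* equations omit the joints' ports.

To *cut* a path at a node is to make that node a joint that relays all token colours of the path. Take an accepting run on the good wiring of Lemma 4.3. Make its two end nodes joints, and cut it at two nodes of each list and wherever it changes strongly connected component. This gives a scheme with a solution. Every solution of this scheme becomes a good wiring when relays and control edges are suppressed.

### 5.2 Perfect Schemes

Let $s\ge2$ be the size of a scheme, counting all its states, colours, tiles, ports and lanes. In §6.2 we fix a primitive recursive threshold $B=B(s)>2s$.

**Definition 5.2.** A scheme with a solution $G$ is *perfect* if:

1. the homogeneous equations have a solution that is positive on every free tile; and
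2. every token colour of every phase has a *peak*, a gap crossed by at least $B$ edges of that colour in $G$.

**Lemma 5.3.** *A scheme with a solution can be transformed into a perfect scheme of Ackermannian size. Every solution of the new scheme yields a solution of the old one with the same number of nodes other than relays.*

*Proof.* The *effect* of a path gives, for each token colour, its number of right ports minus its number of left ports. The *rank* of a phase is the pair consisting of its number of token colours and the dimension of the space spanned by the effects of its cycles. Ranks are ordered lexicographically.

Let $h$ be a homogeneous solution of maximal support. While the scheme is not perfect, one of the following steps applies.

**A relay is outside the support of $h$.** By (F2), $G$ has a small number of copies of it. Merge them into their joint, and stop relaying that colour there.

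**A transition of a phase $P$ is outside the support of $h$.** By (F2), such transitions occur a small number of times in $G$. Cut $P$ at all these occurrences. The support of $h$ in $P$ is a union of cycles, so each remaining subpath lies in one of its strongly connected components. Use that component as the new phase.

The new phases have smaller dimension. Otherwise, take a cycle $\theta$ through all transitions of $P$. Its effect equals that of a rational combination $\eta$ of cycles in the support. For large $n$, the vector $nh+\theta-\eta$ is a nonnegative rational homogeneous solution with larger support, a contradiction.

**A colour $c$ of a phase $P$ has no peak.** First merge the fewer than $B$ relays of colour $c$ at each end of $P$ into their joints, and stop relaying $c$ there. Call the control edges and $c$-edges of $P$ *inner*. A *piece* is a maximal part of a strand that uses only nodes of $P$ and inner edges. Its ends lie on the two joints or on the remaining token ports.

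We replace the inner edges by new control edges. A piece with both ends on the same node or joint is incorporated into that tile. This creates no U-turn in a transition, since token ports have one lane per list. It creates no cycle inside a joint, since each list visits two joints. Every other piece becomes a straight lane along the control edges between its ends. Order these lanes by their left ends, breaking ties in a fixed way. At most $s+sB$ of them cross any gap.

Fix the two new joints. Consider the words of new tiles that arise from some path of $P$ and some forward matching of its $c$-ports, subject to three conditions:

- fewer than $B$ edges of colour $c$ cross each gap;
- no piece is a cycle;
- the pieces join exactly the pairs of ends prescribed by the new tiles and joints.

A matching of this width can be encoded with $B$ marks, so these words form an MSO-definable language. Take an automaton for it whose states also record the control lanes. Cut its run on the word obtained from $G$ wherever the run changes strongly connected component. The resulting phases do not have the colour $c$.

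In all three steps, $G$ gives a solution of the new scheme, and solutions of the new scheme translate back. The size grows by at most a fixed primitive recursive function.

Let $d$ bound the number of token colours per phase initially. List the numbers of phases of each rank, from highest rank to lowest, and append the total number of relayed colours. This vector in $\mathbb N^{(d+1)^2+1}$ decreases lexicographically at each step. Now apply (F4). ∎

## 6 Rebuilding a Wiring

By Lemmas 4.3 and 5.3, Theorem 4.2 follows from the next statement.

**Theorem 6.1.** *A perfect scheme has a solution of size primitive recursive in $s$.*

Fix a perfect scheme, its solution $G$, a peak for each token colour, and a small positive homogeneous solution $h$.

### 6.1 Sound Wirings

From now on, strands end when they meet a joint. A *link* is a strand from a joint lane to a joint lane, and a *loop* is a closed strand. Thus $G$ has no loops. It suffices to build a closed forward wiring following the scheme that has no loops and whose links have the same ends as those of $G$.

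A link of $G$ is *admissible* if it uses no token edge that crosses the peak of its colour. A wiring is *sound* if it has no loops and each of its links has the same ends as an admissible link.

**Lemma 6.2 (Greedy Step).** *In a sound wiring, take an open token port and more than $2s$ open ports that could be joined to it. Joining it to one of them preserves soundness.*

*Proof.* Exclude the at most $s$ candidates at which a strand from the given port ends. Also exclude the at most $s$ candidates that lie on a joint or at which a strand from a joint ends. The lanes of the new edge belong to different lists. Each joins two different strands, one of which meets no joint. So no loop or link is created. ∎

### 6.2 Openings and Closings

The greedy step needs a supply of open ports. We obtain the initial supply from $G$, although the peaks of different colours may be far apart.

A *prefix* of a phase is a forward wiring consisting of its left joint and a path from its first state, with consecutive control ports joined. For a set $I$ of token colours, an *$I$-extension* continues the path and adds edges of colours in $I$ that end at new nodes. A right port is *pending* at a gap if it lies before the gap and is not joined to a port before the gap.

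**Lemma 6.3.** *For each $C$ there are numbers $B_i$ and $\ell_i$, primitive recursive in $i,s,C$, with the following property. Let $X$ be a sound prefix and $|I|=i$. Suppose $X$ has a sound $I$-extension in which each $c\in I$ has a gap, at or after the end of $X$, such that:*

- *at least $B_i$ ports of colour $c$ are pending there; and*
- *all new left $c$-ports before that gap are joined.*

*Then $X$ has a sound $I$-extension by at most $\ell_i$ transitions that joins all new left ports with colours in $I$ and leaves at least $C$ right ports of each of these colours open.*

*Proof.* Put $B_0=\ell_0=0$ and $B_i=C+s\ell_{i-1}+2s+1$. The case $i=0$ is trivial. For $i>0$, consider the first gap of the given extension at which some $c\in I$ has at least $B_i$ pending ports. Before it, all new left ports with colours in $I$ are joined.

The *configuration* at an earlier gap records the state and the pending ports with colours in $I$. It also records which of their lanes, the control lanes, and the joint's lanes are connected by strands to the left of the gap. Up to renaming ports, the number $K_i$ of configurations is bounded in terms of $s$ and $B_i$.

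If a configuration repeats, remove the part between the two occurrences and reattach the rest according to the renaming. This creates no loop and no link with new ends, and it preserves the hypothesis. We may therefore assume that the first such gap is reached within $K_i$ transitions. Let $X'$ be the prefix up to it.

Delete the $c$-edges that end after $X'$. The induction hypothesis applies to $X'$ and $I\setminus\{c\}$, and gives an extension by at most $\ell_{i-1}$ transitions. It has at most $s\ell_{i-1}$ left $c$-ports. Join them to open $c$-ports of $X'$ by Lemma 6.2. At least $C$ remain open, so $\ell_i=K_i+\ell_{i-1}$ works. ∎

Apply the lemma with $X$ the left joint and $I$ the token colours not relayed there. If $B\ge B_s$, the hypothesis is witnessed by the path in $G$, keeping an edge with colour in $I$ only when it ends before its peak. Continue the resulting prefix back to the first state by at most $s$ transitions, adding no token edges. We call this an *opening* for $C$. A *closing* is defined symmetrically from the right joint.

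First take $C=s^2+s+1$. The path of the opening is a cycle $u$ at the first state. The joint supplies at most $s$ ports and the return path uses at most $s^2$, so $u$ has positive effect on every colour not relayed on the left. Symmetrically, we get a cycle $v$ at the last state with negative effect on every colour not relayed on the right. Let $\ell$ be the bound on their lengths given by the lemma, including the return path.

Now fix an opening and a closing of each phase for $C=s\ell+3s+1$. We define $B(s)$ as the larger of the two values of $B_s$ used here.

### 6.3 Bundles and Switches

Matching the ports counted by $h$ gives a closed wiring $Y$, not necessarily forward, that contains every free tile and no joint. Form the directed graph on the lanes of all colours whose arcs are the pairs in free tiles. Every strand of $Y$ is closed, so every arc lies on a cycle. We call the strongly connected components *classes*. A class and its lanes are *persistent* if the class contains no token lane.

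**Lemma 6.4.**

1. *All paths from the first to the last state of a phase connect the persistent lanes in the same way.*
2. *From each state there is a path, called an* insulator, *through which only persistent control lanes pass.*
3. *Every class that is not persistent has token lanes in both directions.*

*Proof.* (1) Transitions map persistent lanes bijectively to persistent lanes, preserving their order.

(2) Any other control lane can be led to a token port by continuing the path, since its class is strongly connected and there are no U-turns. Do this for the surviving lanes one at a time.

(3) Suppose all token lanes of the class have the same direction, and consider the peak of one of their colours. The class crosses this gap a net number of at least $B-s>s$ times. But in $G$ the class consists of at most $s$ links, each with net crossing at most one. ∎

A *walk* from a lane, on a given side of an edge, is a chain of free tiles attached one after another along its strand. Another lane of the same colour *accompanies* the walk if its strand uses the same edges. Accompanying all walks on a given side is an equivalence relation on the lanes of a colour. We call its blocks *bundles*.

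**Lemma 6.5.** *The two sides give the same bundles, and every free tile carries bundles onto bundles.*

*Proof.* Consider the triples consisting of an edge of $Y$, a side, and an ordered pair of lanes equivalent on that side. Passing through the node on that side maps each triple to another one. This map is injective and hence bijective.

So a pair that is equivalent on one side arrives from the other side through a common port, where it is again equivalent in the direction of travel. This holds whichever free tile is attached on the other side, because $Y$ contains them all. By induction, the pair is equivalent on that side too. The second claim follows. ∎

A bundle of lanes that are not persistent can be carried to a token colour, so its lanes belong to different lists. Its *leader* is the lane whose list has the least index. Free tiles carry leaders to leaders, and we call a class of leaders *leading*. Once the strands of the leading classes are as in $G$, so are those of their bundles.

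Any two lanes of a leading class are connected by a *tight* walk: one that is accompanied only by its bundle and uses token edges in both directions. To build it, shed the other lanes one at a time. Then use strong connectivity and Lemma 6.4(3).

**Lemma 6.6 (Switch).** *Let $\lambda,\lambda'$ be token lanes, possibly equal, of one leading class. There is a wiring of free tiles, of size primitive recursive in $s$, with two pairs of open ports called* terminals. *Each pair consists of a left and a right port, of the colour of $\lambda$ and of $\lambda'$ respectively. Moreover:*

1. *A strand entering a terminal leaves by its partner in the same lane, with one exception. The leader $\lambda$ entering the first pair leaves the second as $\lambda'$, and conversely, each together with its bundle.*
2. *There are no loops.*
3. *The transitions, joined by control edges, form disjoint paths, called* segments. *The segments and relays can be ordered so that all token edges are forward and both right terminals precede both left terminals.*

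*Proof.* For each terminal, take a separate free tile with such a port. Extend it to a tree in which different bundles of the terminal end at different open ports. This is possible because two bundles that end at the same port can be separated by attaching a walk there. Now join these ends by tight walks, pairing them as (1) requires.

Without the tight walks, the wiring is a forest. Since there are no U-turns, a loop would traverse a whole tight walk. It would then belong to the bundle of that walk, which runs between terminals. This proves (2).

Every simple cycle of the wiring contains a whole tight walk, as does every simple path between two terminals. Each therefore uses token edges in both directions. Hence the control edges form paths, and contracting them leaves an acyclic directed graph with no directed path between terminals. For (3), take a topological order that starts with the right terminals and their ancestors. ∎

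A switch may have further open ports, which we will join like all others.

### 6.4 Assembly

Take $6s^2$ identical switches of each *kind* $\{\lambda,\lambda'\}$. By (F2), choose a small solution $x_0$ of the balance equations that is congruent modulo 2 to the tile counts of $G$.

Scale $h$ so that all its entries exceed $2s\ell$. In each phase, subtracting the transition counts of $u$ and $v$ from $h$ leaves a positive circulation. Let $w$ be an Eulerian cycle for it at the first state.

For an even number $N$, give each phase the path

$$\text{opening}\cdot u^N\cdot w^N\cdot z\cdot v^N\cdot\text{closing}.$$

The path $z$ goes from the first to the last state and does not depend on $N$. It contains the switch segments belonging to this phase, in the order of Lemma 6.6(3). Insulators separate the opening, the segments and the closing from one another. We interleave different switches so that one gap, the *midpoint*, has all right terminals of the phase before it and all left terminals after it. The relays of the switches stand at their joints.

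Pad each $z$ with an Eulerian cycle, and add relays, so that the total tile counts for $N=0$ are $x_0+2N_0h$ for some $N_0$. For general $N$, add the relays counted by $Nh$. The total is $x_0+(2N_0+N)h$. It satisfies the balance equations and is congruent modulo 2 to the counts of $G$.

Join consecutive control ports, and keep the edges of the openings, closings and switches. This wiring is sound. Persistent links are as in $G$ by Lemma 6.4(1). Because of the insulators, any other loop or link would lie within one opening, closing or switch.

**Supply of ports.** The *level* of a colour at a gap is the number of its right ports before the gap minus the number of its left ports before the gap. Below, $O(1)$ denotes a primitive recursive function of $s$.

Along $u^N$, a colour relayed on the left has level at least $N-O(1)$. Any other colour has level at least $3s+1$, by the choice of the opening, and reaches $N-O(1)$ at the end. By the balance equations, the mirror statements hold along $v^N$. Each copy of $w$ changes the levels by the same amount. Hence all levels are at least $N-O(1)$ throughout $w^Nz$.

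The switches reserve only $O(1)$ ports, all in $z$ or on relays. We can thus fix $N=O(1)$ large enough for the following three greedy passes in each phase.

1. From left to right, join each open nonterminal left port before the midpoint to an earlier open nonterminal right port.
2. Symmetrically, join each open nonterminal right port after the midpoint to a later one on the left of its tile.
3. For each colour, the remaining nonterminal ports are equally many right ports before the midpoint and left ports after it. Join them until exactly $2s$ of each remain.

Each step has more than $2s$ candidates, so Lemma 6.2 keeps the wiring sound.

Finally, join the remaining nonterminal ports arbitrarily. These *spare edges* all cross a midpoint. Every loop, and every link that differs from those of $G$, uses a spare edge.

### 6.5 Repair

We must use all the switches, since their terminals are still open. We first remove a parity obstruction of the kind seen in §2.

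Let $H$ be a closed wiring, not necessarily forward, consisting of free tiles and one copy of each joint. Let $\Lambda$ be a leading class. When a $\Lambda$-strand reaches a joint, continue it at the start of the link of $G$ that ends there. Let $\pi_\Lambda(H)$ be the parity of the number of resulting cycles, and let $\pi(H)$ be the vector of these parities.

A *swap* exchanges the targets of two edges of the same colour $a$. It applies one transposition for each lane. It therefore adds to $\pi$ the vector $\sigma_a$ that counts, modulo 2, the lanes of $a$ in each leading class.

**Lemma 6.7.** *Suppose the tile counts of $H$ and $G$ agree modulo 2, and the control edges of $H$ form no cycle. Then $\pi(H)-\pi(G)$ is a sum of vectors $\sigma_c$ of token colours.*

*Proof.* Half the difference of the counts is an integer homogeneous solution. Since $h$ is positive, it is the difference of two nonnegative ones. So we can equalize the counts by adding two copies of one closed wiring of free tiles to $H$, and two copies of another to $G$. This does not change $\pi$.

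The two enlarged wirings have the same nodes, so they differ by a sequence of swaps. Both have an even number of control cycles in each phase. Hence the number of control swaps in each phase is even.

In a transition $q\to q'$, the lanes of each class are paired. Thus $\sigma_q+\sigma_{q'}$ is the sum of the $\sigma_c$ over its token ports. By connectivity, $\sigma_q+\sigma_{q'}$ is a sum of token vectors for any two states of a phase. Pairing up the control swaps proves the claim. ∎

*Proof of Theorem 6.1.* Temporarily join each terminal to its partner. By Lemma 6.7, we can swap spare edges so that $\pi$ equals $\pi(G)$. Now reopen the terminals and disregard the strands between them. This does not change $\pi$, because each switch has an even number of copies.

**The required rerouting.** Fix a leading class $\Lambda$, and let $\Omega$ be the set of occurrences of its lanes on spare edges. Then $|\Omega|\le2s^2$, and each token lane of $\Lambda$ occurs at least three times. A permutation $\tau$ of $\Omega$ *reroutes* the strands by continuing the strand that enters $\omega$ from the far end of $\tau(\omega)$.

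Cut the strands at $\Omega$. By soundness, what remains consists of:

- complete admissible links;
- initial parts, from a joint to $\Omega$;
- final parts, from $\Omega$ to a joint;
- inner parts, from $\Omega$ to $\Omega$.

There is at least one initial part. Indeed, $\Lambda$ has a token lane, so some $\Lambda$-link of $G$ crosses a peak in an edge of that peak's colour and is not admissible.

Pair the initial and final parts as $G$ prescribes, and chain all inner parts into one of these pairs. This defines a permutation $\tau$ after which $\Lambda$ has no loops and has the links of $G$. The parity is $\pi_\Lambda(G)$ both before and after, so $\tau$ is even.

**Using every switch.** The *kind* of a transposition of $\Omega$ is the pair of lanes it involves. Write $\tau$ as a product of at most $2s^2$ transpositions. An even number of kinds occur an odd number of times.

For distinct $a,b,c\in\Omega$, the product $(a\,b)(b\,c)(a\,b)(a\,c)$ is the identity. Appending it changes the parities of two kinds that share a lane. With at most two such products we can change the parities of any two kinds. So at most $4s^2$ further transpositions make all counts even. Then append squares of transpositions until each kind occurs exactly $6s^2$ times.

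To *plug* a terminal pair into an edge that crosses the midpoint, remove that edge. Join its right port to the left terminal, and join the right terminal to its left port. Both new edges are forward and cross the midpoint, so further pairs can be plugged in series.

By Lemma 6.6(1), plugging a switch into the edges of $\omega$ and $\omega'$ reroutes their bundles by the transposition $(\omega\,\omega')$ and preserves all other connections. Plug in one switch for each factor of $\tau$, each downstream of the previous ones along the leaders concerned. Do this for every leading class.

The result is closed and forward. It has no loops, and its links have the same ends as those of $G$. Its joints are also those of $G$, so each list forms one cycle. All sizes chosen were primitive recursive in $s$. ∎

This completes the proof of Theorem 4.2.

## 7 Application 1: Flow Invariants

We view a heap as a finite structure ordered by $<$. Unary predicates represent variables, marks and regions, and binary predicates represent pointer fields.

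A *path-counting flow* is given by a root formula $\rho(x)$ and an edge formula $\varepsilon(x,y)$. Its value at $y$ is the number, in $\mathbb N\cup\{\infty\}$, of $\varepsilon$-paths from a root to $y$, where paths may repeat nodes. *Flow assertions* are $\mathrm{C}^2$ sentences with additional atoms stating that a flow at $x$ is at least a given integer. The formulas defining a flow are two-variable formulas that may use such atoms for earlier flows.

Each flow is declared to be of one of three kinds, and we consider the heaps in which the declarations hold.

- A *linear* flow has at most one root, and each node has at most one outgoing edge.
- A *sorted* flow has edges that all increase, or all decrease, the order.
- A *private* flow has bounded out-degree, and no pair of nodes that it joins is joined by another private flow or by a linear flow.

**Theorem 7.1.** *Satisfiability and entailment of flow assertions are Ackermann-complete.*

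*Proof.* Assertions are closed under negation, so we consider satisfiability. Hardness holds without any flows, and the declarations are $\mathrm{C}^2$ sentences.

Let $t\ge1$ bound the thresholds used. For each flow, introduce unary predicates for a value $g(y)\in\{0,\dots,t\}$. Require

$$g(y)=\min\Bigl(t,\ [\rho(y)]+\sum_{\varepsilon(x,y)}g(x)\Bigr),$$

where $[\rho(y)]$ is 1 for a root and 0 otherwise. Counting quantifiers express this equation. Also require that each nonroot node with positive value has a predecessor with positive value along an acyclic subrelation of $\varepsilon$. For this subrelation, use a list if the flow is linear, $\varepsilon$ itself if it is sorted, and the inverse of a forest if it is private.

The true counts, truncated at $t$, satisfy these conditions. Conversely, every solution is at least the truncated count and vanishes on unreachable nodes. If the true count at $y$ is below $t$, the reachable ancestors of $y$ form an acyclic graph, and induction over it shows that $g(y)$ is exact. Now apply Theorem 4.2. ∎

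The assertions cover the invariant of §2, skip lists with a fixed number of levels, and heap-ordered trees overlaid with lists. The search path of a named key in a binary search structure is a linear flow. Separation of named regions is disjointness of unary predicates.

**Corollary 7.2.** *Consider loop-free programs that read and write pointers and finite-valued fields and compare immutable keys. Validity of their Hoare triples is decidable when the assertions use flows that are linear or sorted in every heap.*

*Proof.* Introduce a copy of each variable and field for every program point. Each statement is a $\mathrm{C}^2$ constraint between consecutive copies. For example, if the singletons $X$ and $Y$ represent two variables, then `X.f := Y` becomes

$$\forall x\forall y\,\bigl(f'(x,y)\leftrightarrow (X(x)\wedge Y(y))\vee(\neg X(x)\wedge f(x,y))\bigr).$$

For each program path, test the conjunction of the precondition, these constraints and the negated postcondition using Theorem 7.1. ∎

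## 8 Application 2: Orders and Successors

A *successor relation* is the immediate-successor relation of some linear order on the domain. That order need not be available in the signature.

**Theorem 8.1.** *Finite satisfiability of $\mathrm{C}^2$ with $p$ linear orders, $k$ successor relations, and arbitrary further unary and binary symbols is decidable if and only if $p\le1$. For $p=1$ it is Ackermann-complete, both for each fixed $k$ and when $k$ is part of the input.*

*Proof.* A successor relation is a list that visits every element, and $\mathrm{C}^2$ can state that it does. The successor of $<$ itself is such a list contained in $<$. So Theorem 4.2 gives the upper bounds, and its lower bound needs no lists. Undecidability for two orders is proved in [4]. ∎

In particular, two-variable logic without counting is decidable over finite structures with one order and any number of successors.

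## 9 Related Work

**Flows.** Flows were introduced in [14] and reformulated over cancellative monoids in [15]. Meyer, Wies, and Wolff [21] return to least fixpoints and compute footprints of updates to bounded flow graphs, leaving unbounded ones aside. We treat unbounded heaps, but only particular flows. We do not compare flow maps over unbounded boundaries.

**Decidable Heap Logics.** Iosif, Rogalewicz, and Šimáček [9] decide entailment for inductive predicates whose models have bounded treewidth. Logics for reachability in lists [10, 16] obtain far lower complexity than ours by restricting quantification. Kotek, Šimkus, Veith, and Zuleger [13] add any number of reachability assertions to a description logic, without an order and provided the assertions do not share edges. Our condition on forests is modelled on theirs. Removing cycles by exchanging edges also appears in [3, 13].

**Two-Variable Logics.** The closest results are those of Charatonik and Witkowski on counting with two forests [3] and with one order [4]. Figueira [6] treated two successors and asked about more. Jeż, Michaliszyn, and Witkowski [11] recently settled that question, without counting or an order. Zeume and Harwath [28] handle one order with its successor and one further successor. Bednarczyk, Kojelis, and Szymański [1] sharpen several complexity bounds over two underlying orders. To our knowledge, decidability with one order and three or more successors was open even without counting.

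**Proof Techniques.** Lemma 4.3 adapts Pratt-Hartmann's treatment of counting [24] and Otto's use of the extreme elements of each type [22]. The decomposition follows Mayr [20], Kosaraju [12] and Lambert [17], with the dimension argument of Leroux and Schmitz [19]. Lemma 6.3 adapts Rackoff's induction [25] so that it preserves soundness. Reserving gadgets that later correct a greedy construction is the absorbing method of Rödl, Ruciński, and Szemerédi [26].

## 10 Conclusion

We have shown that flow invariants remain decidable when ordered keys are combined with any number of overlaid lists, and that the problem is Ackermann-complete. The result does not cover everything that flows can express. It excludes flows that carry keys, such as those stating the search tree property for all keys at once. We also leave open whether, in the presence of the order, forests can be allowed to share edges. Our greedy step uses the fact that a strand has only two ends, and a subtree can have arbitrarily many.
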